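\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}

\title{Nearly Optimal Independent Sets in\\ High-Dimensional Flag Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha(d,n)$ be the largest independence number of the graph of a flag $(d-1)$-sphere with $n$ vertices. De Loera, Fang, Lu, Wei and Zheng showed that $n-\alpha(d,n)$ is $\Omega(n^{1/\lfloor d/2\rfloor})$ and $O(\sqrt n)$, and that the first of these is the true order for arbitrary simplicial spheres. We prove that $n-\alpha(d,n)=O(n^{1/e(d)})$ with $e(d)=d^{1-o(1)}$. Thus the flag condition changes the exponent by a factor of at most $d^{o(1)}$. The proof turns a system of constraints into a flag sphere with one independent vertex for each solution. A recursive erasure code keeps the dimension of this sphere small.
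\end{abstract}

\section{Introduction}
For a simplicial complex $\Delta$, let $\alpha(\Delta)$ be the largest number of pairwise nonadjacent vertices of $\Delta$. This basic graph parameter has several further meanings. It bounds the size of a color class in any proper coloring. By Hochster's formula, it controls from below the length of the linear strand in the resolution of the Stanley--Reisner ring. When $\Delta$ is the boundary of a simplicial polytope, it is the largest number of pairwise disjoint facets of the dual polytope. See \cite{DFLWZ} for these connections.

The parameter is especially natural for \emph{flag} complexes, in which every clique is a face, since such a complex is determined by its graph. Following \cite{DFLWZ}, let $\alpha(d,n)$ be the maximum of $\alpha(\Delta)$ over flag $(d-1)$-spheres with $n$ vertices, and let $\beta(d,n)$ be the maximum over all simplicial $(d-1)$-spheres with $n$ vertices. This paper concerns the following problem.

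\begin{problem}\label{prob}
How fast does $n-\alpha(d,n)$ grow with $n$? In particular, how much larger is it than $n-\beta(d,n)$?
\end{problem}

Chudnovsky and Nevo \cite{CN} showed that $\alpha(d,n)=\lfloor n/2\rfloor-(d-2)$ for $d=2,3$ and conjectured the same formula for all $d$. Shah \cite{Shah} refuted this for $d\geq4$. Starting from neighborly cubical spheres, he found flag spheres with an independent set that misses only $O(n/(\log n)^{\lfloor d/2\rfloor-1})$ vertices. De Loera, Fang, Lu, Wei and Zheng \cite{DFLWZ} then proved that, for fixed $d\geq4$,
\begin{equation}\label{eq:known}
n-\beta(d,n)=\Theta\bigl(n^{1/\lfloor d/2\rfloor}\bigr)
\qquad\text{and}\qquad
n-\alpha(d,n)\leq4\sqrt n+O(1).
\end{equation}
This settles the order for $d=4,5$. In higher dimensions it leaves the exponent of $n-\alpha(d,n)$ anywhere between $1/\lfloor d/2\rfloor$ and $1/2$. We show that the smaller value is nearly correct.

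\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every fixed $d\geq4$,
\[
\alpha(d,n)\geq n-O\bigl(n^{1/e(d)}\bigr),
\qquad\text{where}\qquad
e(d)=d\cdot\exp\bigl(-C\sqrt{\log d\,\log\log d}\,\bigr).
\]
\end{theorem}

Since $\alpha(d,n)\leq\beta(d,n)$, Theorem~\ref{thm:main} and \eqref{eq:known} answer Problem~\ref{prob} up to a factor $d^{o(1)}$ in the exponent.

\begin{corollary}\label{cor:main}
As $d\to\infty$, both
\[
\liminf_{n\to\infty}\frac{\log(n-\alpha(d,n))}{\log n}
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log(n-\alpha(d,n))}{\log n}
\]
are of the form $d^{-1+o(1)}$.
\end{corollary}

For general spheres, one gets a large independent set by placing a vertex in each facet of a cyclic polytope. The result is not flag, and the barycentric subdivision that would repair it uses too many vertices. We work instead with the dual picture, a tiling of a box. Some coordinates of the box record the variables of a system of constraints. Each solution gives one tile, and these tiles form the independent set. Every other point goes to a tile that names a violated constraint. Such a tile involves at most two variables, so there are few of them.

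When several constraints are violated, we take the first one in an order that varies with the remaining coordinates of the box. On the boundary of the box this order is partly frozen. A tile then falls apart there into many pieces, one for each solution of the constraints that are frozen ahead of it. To obtain a simplicial complex, we subdivide the boundary according to enough variables to determine that solution. An erasure code lets us do this with few coordinates. To obtain a flag complex, we use a code whose consistency can be checked on pairs of symbols.

Several ingredients come from elsewhere. The code is built from Blom's symmetric-matrix scheme \cite{Blom}, which also underlies the product-matrix codes of \cite{RSK}, and from the standard butterfly network. Encoding the parts of an encoder again is in the spirit of the proof composition of Arora and Safra \cite{AS}. We recognize spheres by the argument behind Wilder's monotone mapping theorem \cite{Wilder}.

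\medskip
\noindent{\bf Structure of the paper:} Section~2 fixes notation and states the topological tools. Section~3 builds a flag homology sphere from a tree of constraints. Section~4 constructs a suitable tree with many solutions. Section~5 deduces Theorem~\ref{thm:main}, and Section~6 lists what remains open.

\section{Basic notation}
\subsection{Simplicial complexes and homology spheres}
We write $f_0(\Delta)$ for the number of vertices of $\Delta$, $\lk(F,\Delta)$ for the link of a face, and $*$ for the join. The octahedral sphere $O_r$ is the join of $r$ copies of the $0$-sphere. A \emph{simplicial sphere} is a complex homeomorphic to a sphere. Implied constants may depend on the dimension, and in Sections~4 and~5 on the parameters $g$ and $L$.

To \emph{subdivide an edge} $uv$, delete the faces containing $uv$ and add a new vertex $x$, the \emph{midpoint}. A set $F\ni x$ is a face if $\{u,v\}\not\subseteq F$ and $(F\setminus x)\cup\{u,v\}$ was a face before. This operation preserves flagness and the PL type; see \cite{LN}.

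All homology is integral. A \emph{homology $D$-sphere} is a complex in which the link of every face $F$, including $F=\emptyset$, has the reduced homology of the $(D-|F|)$-sphere.

\begin{lemma}\label{lm:suspend}
If $\Delta$ is a homology $D$-sphere, $D\geq3$ and $r\geq2$, then $\Delta*O_r$ is a simplicial $(D+r)$-sphere.
\end{lemma}
\begin{proof}
Edwards' theorem \cite{Edwards} (see also \cite[Section~10.4]{Davis}) says that a polyhedral homology manifold of dimension at least five is a topological manifold if all its vertex links are simply connected. The complex $\Delta*O_r$ is a homology sphere. It and each of its vertex links is the suspension of a connected complex. So it is a closed simply connected manifold with the homology of a sphere. By the topological Poincar\'e conjecture in dimensions at least five \cite{Newman}, it is a sphere.
\end{proof}

\subsection{Acyclic maps}
All spaces and maps below are semialgebraic, so \v{C}ech and singular theories agree and are finitely generated. A space is \emph{acyclic} if it is nonempty and has no reduced homology. A map is \emph{acyclic} if it is continuous and proper and all its fibers are acyclic. By the Vietoris--Begle theorem \cite[Section~6.9]{Spanier}, an acyclic map induces isomorphisms in homology, and so does its restriction to the preimage of an open or closed set. Hence compositions of acyclic maps are acyclic. So are products.

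Let $C(\Delta)\subseteq\R^{V(\Delta)}$ be the set of nonnegative vectors whose support is a face of $\Delta$.

\begin{lemma}\label{lm:cone}
If there is an acyclic map $\Psi:\R^{D+1}\to C(\Delta)$, then $\Delta$ is a homology $D$-sphere.
\end{lemma}
\begin{proof}
Let $w\in C(\Delta)$ have support $F$. Near $w$, the cone is $\R^{|F|}\times C(\lk(F,\Delta))$. By the Vietoris--Begle theorem and Alexander duality,
\begin{align*}
\widetilde H_{k-|F|-1}(\lk(F,\Delta))&\cong H_k\bigl(C(\Delta),C(\Delta)\setminus w\bigr)\\
&\cong H_k\bigl(\R^{D+1},\R^{D+1}\setminus\Psi^{-1}(w)\bigr)\cong H^{D+1-k}(\Psi^{-1}(w)).
\end{align*}
This group is $\mathbb Z$ for $k=D+1$ and zero otherwise.
\end{proof}

A \emph{box} is a product of closed intervals, its \emph{sides}, which may be points. Boxes that meet pairwise have a common point. We order the points of a box coordinatewise.

\begin{lemma}\label{lm:monotone}
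Suppose that a box is the union of a nonempty closed up-set $U$ and a nonempty closed down-set $U'$. Then $U$, $U'$ and $U\cap U'$ are acyclic.
\end{lemma}
\begin{proof}
The set $U$ is star-shaped about the top corner, and $U'$ about the bottom corner. Apply the Mayer--Vietoris sequence.
\end{proof}

\section{Flag spheres from constraint trees}
In this section we describe the geometric part of the construction. The result is Proposition~\ref{prop:sphere}.

\subsection{Constraint trees and their tiles}
\begin{definition}
A \emph{constraint tree} consists of the following data.
\begin{enumerate}
\item Finitely many \emph{variables} $i$ with finite nonempty alphabets $A_i$, and a rooted tree in which every inner node has two children. Each leaf is a \emph{constraint} on an ordered pair $(i,i')$ of distinct variables, that is, a subset of $A_i\times A_{i'}$. The variables \emph{of} a node $\mu$ are those occurring in the leaves at or below $\mu$. Every variable is a variable of the root. A \emph{solution} of $\mu$ is an assignment to its variables that satisfies all those leaves. The sibling of $\mu$ is always denoted by $\mu'$.
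\item For each pair of siblings, a finite set $P_\mu=P_{\mu'}$ of \emph{switches}, disjoint from the sets of other pairs. A switch $p\in P_\mu$ names a variable $i(p,\mu)$ of $\mu$ and a variable $i(p,\mu')$ of $\mu'$.
\item For each non-root node $\mu$, a family of subsets of $P_\mu$ that \emph{win for} $\mu$, closed under taking supersets. For each $J\subseteq P_\mu$, either $J$ wins for $\mu$ or $P_\mu\setminus J$ wins for $\mu'$, but not both.
\end{enumerate}
We require the following property.
\begin{itemize}
\item[(P)] If $J$ wins for $\mu$, then a solution of $\mu$ is determined by its values on $\{i(p,\mu):p\in J\}$.
\end{itemize}
The \emph{dimension} $D$ of the tree is the number of variables plus the number of switches.
\end{definition}

Fix a constraint tree, and consider the $D$-dimensional box
\[
Q_0=\prod_i\,[0,3|A_i|]\times\prod_p\,[-1,1],
\]
with coordinates $z_i$ and $z_p$. For a switch $p$ of two siblings, put $z_{p,\mu}=z_p$ for one of them and $z_{p,\mu'}=-z_p$ for the other. Define
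\[
W_\mu=\bigl\{z\in Q_0:\{p\in P_\mu:z_{p,\mu}\geq0\}\text{ wins for }\mu\bigr\}.
\]
In the coordinates $z_{p,\mu}$, the set $W_\mu$ is a closed up-set and $W_{\mu'}$ is a closed down-set. Together they cover $Q_0$. For a nonempty box $Q\subseteq Q_0$, let $J_\mu(Q)$ be the set of $p\in P_\mu$ such that $z_{p,\mu}>0$ on all of $Q$. Then
\begin{equation}\label{eq:wins}
Q\cap W_{\mu'}=\emptyset\quad\Longleftrightarrow\quad J_\mu(Q)\text{ wins for }\mu.
\end{equation}

Identify $A_i$ with $\{0,\dots,|A_i|-1\}$. A \emph{ruler} on $i$ with offset $\varepsilon\in(0,1/2)$ cuts $[0,3|A_i|]$ at the points $r+\varepsilon$, $r=1,\dots,3|A_i|-1$. Number the resulting closed intervals from zero. The intervals $3a$, $3a+1$ and $3a+2$ have \emph{value} $a$, and the middle one is \emph{central}. For any rulers on $i$, central intervals of equal value have a common point, and a central interval meets no interval of a different value. We give every leaf a ruler on each of its two variables, and every pair $(p,\mu)$ a ruler on $i(p,\mu)$. All offsets are chosen distinct.

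For a leaf $\lambda$ on $(i,i')$, let $H_\lambda$ be the union of the boxes $\{z_i\in E,\ z_{i'}\in E'\}$, where $E$ and $E'$ are central intervals of its rulers whose values satisfy $\lambda$. For a node $\mu$, let $H_\mu$ be the intersection of the sets $H_\lambda$ over the leaves at or below $\mu$. It is a disjoint union of nonempty boxes $H_\mu(s)$, one for each solution $s$ of $\mu$. If $i$ is a variable of $\mu$, the $i$th side of $H_\mu(s)$ is an intersection of central intervals of value $s_i$, and it depends only on $\mu$ and $s_i$. All other sides are those of $Q_0$.

\begin{definition}
There are four kinds of \emph{tiles}. Each tile $v$ has a box $Q_v\subseteq Q_0$.
\begin{enumerate}
\item The \emph{leaf tiles} of a leaf $\lambda$ on $(i,i')$. There is a tile $\{z_i\in E\}$ for each noncentral interval $E$ of its first ruler. There is a tile $\{z_i\in E,\ z_{i'}\in E'\}$ for each central $E$ and each interval $E'$ of its second ruler, except for the boxes that make up $H_\lambda$.
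\item The \emph{holes}. These are the boxes $H_\mu(s)$ with $\mu$ the root.
\item The \emph{caps} for $(p,\mu)$, also called caps for $\mu$. There is a cap $\{z_{p,\mu}=1,\ z_{i(p,\mu)}\in E\}$ for each interval $E$ of the ruler of $(p,\mu)$.
\item The facets $\{z_i=0\}$ and $\{z_i=3|A_i|\}$ of $Q_0$, and one more tile $\infty$ with box $Q_0$.
\end{enumerate}
A leaf tile or cap \emph{carries} the values of the one or two intervals that define it. The other tiles carry no values. Leaf tiles and holes are called \emph{inner}. The \emph{territory} of a leaf tile $v$ of $\lambda$ is
\[
T_v=Q_v\cap\bigcap_\mu\,(W_\mu\cup H_{\mu'}),
\]
where $\mu$ runs over the non-root nodes at or above $\lambda$. For all other tiles, $T_v=Q_v$.
\end{definition}

Informally, $\mu$ has priority over its sibling on $W_\mu$. Elsewhere its tiles appear only where the sibling is satisfied.

Let $\Gamma_0$ be the flag complex on the tiles in which two tiles are adjacent if their boxes meet, except that $\infty$ is not adjacent to any inner tile. A \emph{refinement} is a complex $\Gamma$ obtained from $\Gamma_0$ by successively subdividing edges that do not contain a hole. It is flag. A tile \emph{contains} itself and has \emph{weight} one. A midpoint contains the tiles contained in either end of its edge, and its weight is the sum of their weights. A vertex $u$ of $\Gamma$ carries the values carried by the tiles it contains, and $Q_u$ is the intersection of their boxes.

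We say that $u$ \emph{kills} the node $\mu$ if $Q_u\cap H_\mu=\emptyset$. By the properties of rulers,
\begin{equation}\label{eq:agree}
\text{if $Q_u$ meets $H_\mu(s)$, then $s$ agrees with all values carried by $u$.}
\end{equation}
Here and below, agreement refers only to variables on which both are defined.

\begin{definition}
For a face $\sigma$ of a refinement $\Gamma$, let $\cN(\sigma)$ be the set of non-root nodes $\mu$ such that no vertex of $\sigma$ kills $\mu$ and the set
\[
\{p\in P_\mu:\text{some vertex of $\sigma$ contains a cap for }(p,\mu)\}
\]
wins for $\mu$. The refinement is \emph{consistent} if, for every face $\sigma$ without a hole, the nodes $\mu\in\cN(\sigma)$ have solutions $s^\mu$ that agree with each other and with all values carried by the vertices of $\sigma$.
\end{definition}

\begin{proposition}\label{prop:sphere}
Suppose that a constraint tree of dimension $D$ has a consistent refinement with $N$ vertices other than holes. Then there is a flag homology $D$-sphere that has an independent set indexed by the solutions of the root and at most $4^DN$ other vertices.
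\end{proposition}

\subsection{The complex and its flagness}
Let $\Gamma$ be a consistent refinement. We split each vertex along the switches of the nodes that it kills. Choose distinct numbers $\theta_u\in(0,1)$ for the vertices $u$ of $\Gamma$. Put
\[
\Pi_u=\{(p,\mu):p\in P_\mu,\ u\text{ kills }\mu\}.
\]
For $I\subseteq\Pi_u$, let $Q_{u,I}$ be the box of all $z\in Q_u$ such that
\begin{equation}\label{eq:piece}
z_{p,\mu}\geq\theta_u\ \text{ for }(p,\mu)\in I,
\qquad
z_{p,\mu}\leq\theta_u\ \text{ for }(p,\mu)\in\Pi_u\setminus I.
\end{equation}
A set $F$ of pairs $(u,I)$ is \emph{admissible} if its first entries form a face $\sigma(F)$ of $\Gamma$ and, for each $u$, the sets $I$ paired with $u$ form a chain. For such $F$ define
\[
Q(F)=\bigcap_{(u,I)\in F}Q_{u,I},
\qquad
T(F)=Q(F)\cap\bigcap_vT_v,
\]
where $v$ runs over the tiles contained in the vertices of $\sigma(F)$. In particular $T(\emptyset)=Q_0$.

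\begin{definition}
Let $\Delta$ be the simplicial complex of all admissible $F$ with $T(F)\neq\emptyset$.
\end{definition}

A hole kills no node, so it gives exactly one vertex of $\Delta$. Distinct holes have disjoint boxes and are therefore nonadjacent. Each other vertex of $\Gamma$ gives at most $4^D$ vertices. It remains to show that $\Delta$ is a flag homology $D$-sphere.

Let $F$ be admissible with $Q(F)\neq\emptyset$. Call a node $\mu$ \emph{forced} by $F$ if $J_\mu(Q(F))$ wins for $\mu$ and some vertex of $\sigma(F)$ contains a leaf tile of a leaf at or below $\mu'$.

\begin{lemma}\label{lm:project}
The set $T(F)$ has the same homology as
\[
T'(F)=Q(F)\cap\bigcap_{\mu\text{ forced}}H_\mu.
\]
In particular, one is empty if and only if the other is.
\end{lemma}
\begin{proof}
Project to the coordinates $z_i$. Membership in $H_\mu$ depends only on these. Over a point $x$ in the projection of $Q(F)$, the fiber of $T(F)$ is a product with one factor for each pair of siblings. That factor is the box of their switch coordinates in $Q(F)$, intersected with none, one or both of $W_\mu$ and $W_{\mu'}$. The set $W_{\mu'}$ is imposed exactly when $\sigma(F)$ contains a leaf tile at or below $\mu'$ and $x\notin H_\mu$.

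By Lemma~\ref{lm:monotone}, the factor is acyclic unless one of the imposed sets misses $Q(F)$, in which case it is empty. By \eqref{eq:wins}, the fiber is therefore acyclic if $x\in H_\mu$ for all forced $\mu$, and empty otherwise. So $T(F)$ maps acyclically onto the projection of $T'(F)$. The set $T'(F)$ is the product of this projection and a box.
\end{proof}

\begin{lemma}\label{lm:dichotomy}
Let $F$ be admissible with $Q(F)\neq\emptyset$.
\begin{enumerate}
\item If a vertex of $\sigma(F)$ kills a forced node, then $T(G)=\emptyset$ for some $G\subseteq F$ with $|G|\leq2$.
\item Otherwise $T(F)$ is acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Q=Q(F)$ and $\sigma=\sigma(F)$. A switch $p$ lies in $J_\mu(Q)$ exactly when
\begin{equation}\label{eq:confined}
\text{$\sigma$ contains a cap for $(p,\mu)$,\quad or\quad $(p,\mu)\in I$ for some $(u,I)\in F$.}
\end{equation}
In the second case $u$ kills $\mu$.

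(1) Let $\mu$ be forced and killed. Among the vertices of $\sigma$ that kill $\mu$, take the one $u$ with the smallest $\theta_u$. Let $I$ be the largest set paired with $u$ in $F$. We claim that $(p,\mu)\in I$ for all $p\in J_\mu(Q)$. This is clear if \eqref{eq:confined} holds because of a pair with first entry $u$. In all other cases $z_{p,\mu}>\theta_u$ on $Q$, and the claim follows from \eqref{eq:piece} and $Q\neq\emptyset$.

Let $G$ consist of $(u,I)$ and an element of $F$ that contains a leaf tile at or below $\mu'$. Then $G$ forces $\mu$, while $Q(G)\cap H_\mu=\emptyset$. By Lemma~\ref{lm:project}, $T(G)=\emptyset$.

(2) We show that $T'(F)$ is a nonempty box. If $\sigma$ contains a hole, then $Q\subseteq H_\mu$ for all $\mu$, so $T'(F)=Q$. Assume that it does not. By \eqref{eq:confined}, every forced node lies in $\cN(\sigma)$. Let $s^\mu$ be the solutions given by consistency. By \eqref{eq:agree} and (P), $Q$ meets no box $H_\mu(s)$ with $s\neq s^\mu$. So $T'(F)$ is the box $Q\cap\bigcap_\mu H_\mu(s^\mu)$.

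To see that it is nonempty, fix a variable $i$. It suffices to show that the $i$th sides of the boxes $Q_u$, for $u\in\sigma$, and $H_\mu(s^\mu)$, for forced $\mu$, meet pairwise. Two sides of the first kind meet because $Q\neq\emptyset$. Two of the second kind meet because the $s^\mu$ agree. Now take $u$ and $\mu$ with $i$ a variable of $\mu$. Since $u$ does not kill $\mu$, the box $Q_u$ meets some $H_\mu(s)$. If $u$ carries a value of $i$, this value equals both $s_i$ and $s^\mu_i$, so $H_\mu(s)$ and $H_\mu(s^\mu)$ have the same $i$th side. If not, the $i$th side of $Q_u$ is the whole interval or one of its endpoints. It is not an endpoint, since it meets a central interval.
\end{proof}

\begin{corollary}\label{cor:flag}
The complex $\Delta$ is flag, and $T(F)$ is acyclic for every $F\in\Delta$.
\end{corollary}
\begin{proof}
Let $F$ be a clique of $\Delta$. It is admissible because $\Gamma$ is flag, and $Q(F)\neq\emptyset$ because its boxes meet pairwise. The first case of Lemma~\ref{lm:dichotomy} is impossible for a clique. Hence $T(F)$ is acyclic, and in particular nonempty.
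\end{proof}

\subsection{The complex is a homology sphere}
We will map $\R^{D+1}$ onto $C(\Delta)$ by a partition of unity subordinate to the territories. The next lemma handles one node of the tree. Let $\Sigma(S)$ denote the simplex of probability vectors on a finite set $S$.

\begin{lemma}\label{lm:mix}
Let $S_1,S_2$ be nonempty finite sets that are disjoint except that both may contain a symbol $*$. Let $\Omega$ be $\{0\}$, $\{1\}$ or $[0,1]$. Let $S$ consist of
\begin{itemize}
\item the elements of $S_1\setminus*$, if $1\in\Omega$ or $*\in S_2$;
\item the elements of $S_2\setminus*$, if $0\in\Omega$ or $*\in S_1$;
\item the symbol $*$, if it lies in both $S_1$ and $S_2$.
\end{itemize}
Write $\tau_j\in\Sigma(S_j)$ as $\tau_j^\circ+\eta_j\mathbf e_*$, with $\tau_j^\circ$ supported on $S_j\setminus*$. Then
\begin{equation}\label{eq:mix}
(\tau_1,\tau_2,\omega)\longmapsto
\bigl(\omega+(1-\omega)\eta_2\bigr)\tau_1^\circ+\bigl(1-\omega+\omega\eta_1\bigr)\tau_2^\circ+\eta_1\eta_2\,\mathbf e_*
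\end{equation}
is an acyclic map $\Sigma(S_1)\times\Sigma(S_2)\times\Omega\to\Sigma(S)$.
\end{lemma}
\begin{proof}
If $\Omega=\{1\}$, the map is $\tau_1^\circ+\eta_1\tau_2$, and each fiber is a point or a copy of $\Sigma(S_2)$. The case $\Omega=\{0\}$ is symmetric. Let $\Omega=[0,1]$. Take a point of $\Sigma(S)$ with masses $a_1$, $a_2$ and $a_*$ on $S_1\setminus*$, $S_2\setminus*$ and $*$.

If $a_1=1$, then $\tau_1$ is determined, and the remaining condition is that $\omega=1$ or $\eta_2=1$. The fiber is a simplex, with a segment attached at a vertex if $*\in S_2$. The case $a_2=1$ is symmetric. In the remaining cases a point of the fiber is determined by $(\eta_1,\eta_2,\omega)$.

Suppose that $a_*>0$, and fix $\omega$. As $\eta_1$ increases from $a_*$ to $1$ along the arc $\eta_1\eta_2=a_*$, the mass $(1-\eta_1)(\omega+(1-\omega)\eta_2)$ decreases strictly from $1-a_*$ to $0$. So the fiber has exactly one point for each $\omega$.

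Finally, suppose that $a_*=0$ and $a_1,a_2>0$. Either $\eta_2=0$ and $a_1=\omega(1-\eta_1)$, or $\eta_1=0$ and $a_2=(1-\omega)(1-\eta_2)$. So the fiber has one point with $\omega=a_1$. It has one for each $\omega>a_1$ if $*\in S_1$, one for each $\omega<a_1$ if $*\in S_2$, and no others. In both of these cases the fiber is homeomorphic to a closed interval or a point.
\end{proof}

\begin{lemma}\label{lm:homology}
The complex $\Delta$ is a homology $D$-sphere.
\end{lemma}
\begin{proof}
A \emph{cut} is one of the following hyperplanes: a cut of a ruler, a hyperplane $z_p=0$, or a hyperplane $z_{p,\mu}=\theta_u$ with $(p,\mu)\in\Pi_u$. These hyperplanes are distinct, and none supports a facet of $Q_0$. Let $Y$ be the space of tuples $(z,(y_c),(r_f),h)$, where
\begin{itemize}
\item $z\in Q_0$ and $h\in\R$;
\item for each cut $c$, $y_c\in[0,1]$ equals $1$ if $z$ is strictly above $c$ and $0$ if $z$ is strictly below $c$;
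\item for each facet $f$ of $Q_0$, $r_f\geq0$ equals $0$ unless $z\in f$.
\end{itemize}
Each coordinate of $z$, together with the numbers $y_c$ and $r_f$ belonging to it, traces a polygonal line homeomorphic to $\R$. Hence $Y\cong\R^{D+1}$. The fiber $Y_z$ of $Y$ over $z$ is the product of $\R$, one segment for each cut through $z$, and one ray for each facet through $z$.

Let $\Delta_z=\{F\in\Delta:z\in T(F)\}$. We construct a proper continuous map $\Psi:Y\to C(\Delta)$ that restricts to an acyclic map $Y_z\to C(\Delta_z)$ for every $z$. This suffices. Indeed, if $w\in C(\Delta)$ has support $F$, then $\Psi^{-1}(w)$ maps acyclically onto $T(F)$, which is acyclic by Corollary~\ref{cor:flag}. So $\Psi$ is acyclic and Lemma~\ref{lm:cone} applies.

\emph{Step 1: rulers.} Give the interval between consecutive cuts $c<c'$ of a ruler on $i$ the mass $y_c-y_{c'}$. At the left and right ends of the ruler use $1$ and $0$ in place of the missing $y$. Over $z$, this identifies the segment or point belonging to the ruler with the simplex on the intervals that contain $z_i$.

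\emph{Step 2: nodes.} For a node $\nu$, let $S_\nu(z)$ consist of the symbol $*$ if $z\in H_\nu$, together with the leaf tiles $v$ at or below $\nu$ such that $z\in Q_v$ and $z\in W_\mu\cup H_{\mu'}$ for all $\mu\neq\nu$ on the path from the leaf of $v$ to $\nu$. We define a probability vector $\tau_\nu$ that depends only on the rulers of the leaves and the cuts $z_p=0$ within the subtree of $\nu$. Over $z$, it will map the cube belonging to those cuts acyclically onto $\Sigma(S_\nu(z))$.

For a leaf, give each of its tiles the product of the masses of its defining intervals, and give $*$ the remaining mass. The point $z$ lies in at most one central interval of each ruler. So each fiber is a point or the simplex of the second ruler.

Let $\nu$ have children $\mu,\mu'$. Orient the cuts $z_p=0$, $p\in P_\mu$, by the coordinates $z_{p,\mu}$. Let $\omega$ be the multilinear function of their $y$'s whose value at the indicator vector of $J$ is $1$ if $J$ wins for $\mu$ and $0$ otherwise. It is monotone. Over $z$, its range $\Omega$ contains $1$ exactly when $z\in W_\mu$, and contains $0$ exactly when $z\in W_{\mu'}$. Its fibers are acyclic by Lemma~\ref{lm:monotone}. Define $\tau_\nu$ by applying \eqref{eq:mix} to $(\tau_\mu,\tau_{\mu'},\omega)$. These three depend on disjoint sets of cuts, so Lemma~\ref{lm:mix} gives the required property.

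At the root, reassign the mass of $*$ to the hole containing $z$. This is continuous because the holes are disjoint. We obtain a vector $\tau$ that ranges acyclically over the simplex on the inner tiles $v$ with $z\in T_v$.

\emph{Step 3: all tiles.} Give the inner tiles the masses $\max(h,0)\,\tau$, and give $\infty$ the mass $\max(-h,0)$. Give a facet tile $f$ the mass $r_f$. Give a cap on the facet $f$ the mass of its interval multiplied by $r_f$. This defines a proper map $Y\to C(\Gamma_0)$. On $Y_z$ it is a product of acyclic maps, and its image is the cone over the subcomplex of $\Gamma_0$ induced by $\{v:z\in T_v\}$.

\emph{Step 4: the refinement.} Compose with the piecewise linear homeomorphism $C(\Gamma_0)\to C(\Gamma)$. For each subdivided edge, it subtracts the smaller of the two masses from both ends and gives that amount to the midpoint. The image of $Y_z$ is now the cone over the faces of $\Gamma$ all of whose tiles $v$ satisfy $z\in T_v$.

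\emph{Step 5: splitting.} For a vertex $u$ of $\Gamma$, orient the cuts $z_{p,\mu}=\theta_u$ by the coordinates $z_{p,\mu}$. Their $y$'s form a point of $[0,1]^{\Pi_u}$. In the staircase triangulation of this cube, the point is a unique convex combination of the indicator vectors of a chain of sets $I$. Distribute the mass of $u$ among the pairs $(u,I)$ in these proportions. Over $z$, the point ranges over the face of the cube whose vertices are the sets $I$ satisfying \eqref{eq:piece}. These cuts have not been used before. Hence the image of $Y_z$ is $C(\Delta_z)$, and each fiber of this last step is a product of cubes, one for each $u$ of mass zero.
\end{proof}

Corollary~\ref{cor:flag} and Lemma~\ref{lm:homology} prove Proposition~\ref{prop:sphere}.

\section{A constraint tree with many solutions}
Fix integers $g,L\geq1$, and put
\[
b=5gL2^g,\qquad s_\ell=g(L-\ell),\qquad m_\ell=2^{s_\ell}\qquad(0\leq\ell\leq L).
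\]
Let $\FF$ be a finite field with at least $m_0$ elements. We construct a constraint tree whose dimension does not depend on $\FF$ and exceeds $m_0$ only by a small factor.

\subsection{The code}
For $1\leq\ell<L$, let $M_\ell$ be the space of symmetric $k\times k$ matrices over $\FF$, where $k=m_\ell/2$. Choose vectors $\gamma_c\in\FF^k$, indexed by $c\in\FF_2^{s_\ell}$, any $k$ of which form a basis. Vandermonde vectors will do. An element $x\in X\otimes M_\ell$ is a symmetric matrix with entries in the vector space $X$. We call $x\gamma_c\in X^k$ its $c$th \emph{share}. The following fact is the basis of Blom's scheme \cite{Blom}.

\begin{lemma}\label{lm:blom}
Let $|J|\geq k$, and let $y_c\in X^k$, $c\in J$, satisfy $\gamma_{c'}^Ty_c=\gamma_c^Ty_{c'}$ for all $c,c'\in J$. Then the $y_c$ are the shares of a unique $x\in X\otimes M_\ell$.
\end{lemma}
\begin{proof}
Take $J_0\subseteq J$ of size $k$. There is a unique matrix $x$ with $x\gamma_c=y_c$ for $c\in J_0$, and it is symmetric by hypothesis. For $c\in J$ and $c'\in J_0$ we have $\gamma_{c'}^Ty_c=\gamma_c^Tx\gamma_{c'}=\gamma_{c'}^Tx\gamma_c$. Hence $y_c=x\gamma_c$.
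\end{proof}

Put $M_0=\FF$, $U_L=\FF$, $U_\ell=M_\ell\otimes U_{\ell+1}$ for $0\leq\ell<L$, and $t=|U_0|$.

\begin{definition}
A \emph{bundle} of level $\ell$ is a family $B$ of variables indexed by $\FF_2^{s_\ell}$, all with the same alphabet $V_B\otimes U_\ell$ for some vector space $V_B$. A \emph{coupling} of level $\ell$ between two distinct bundles $B,B'$ of level $\ell$ is a family of constraints
\[
(\phi_a\otimes\id)\,x_a=(\phi'_a\otimes\id)\,x'_{a+\delta}\qquad(a\in\FF_2^{s_\ell}).
\]
Here $\delta$ is fixed, and $\phi_a,\phi'_a$ are linear maps from $V_B,V_{B'}$ to a common space.
\end{definition}

Let $\ell<L$. Fixing the first $g$ digits of the index splits a bundle of level $\ell$ into $2^g$ \emph{pieces}. These are bundles of level $\ell+1$, with $V_B\otimes M_\ell$ in place of $V_B$. In the same way a coupling of level $\ell$ splits into $2^g$ couplings of level $\ell+1$.

Let $B$ be a bundle of level $\ell$ with $1\leq\ell<L$, and write $s=s_\ell$. Its \emph{encoder} transposes the array of shares $x_a\gamma_c$ through a butterfly network. It has \emph{layers} $B^0=B,B^1,\dots,B^s$, each a family of variables indexed by $\FF_2^s$. The variables of $B^1,\dots,B^s$ are new. The variable of $B^r$ with index $w$ has a \emph{slot} $(a,c)$ for each pair with
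\[
w=(c_1,\dots,c_r,a_{r+1},\dots,a_s).
\]
For $r=0$, the slot $(a,c)$ holds the share $x_a\gamma_c$. For $r\geq1$, a value of the variable is an arbitrary choice of an element of $V_B\otimes\FF^k\otimes U_{\ell+1}$ in each of its $m_\ell$ slots.

The variable $w$ of $B^{r-1}$ has slots in common with the variables $w$ and $w+\mathbf e_r$ of $B^r$. The constraints of the encoder say that these common slots agree. They form $2s$ matchings, each given by a translation of the index. Fixing the first $g$ digits splits each layer into $2^g$ bundles of level $\ell+1$, and each matching into $2^g$ couplings of level $\ell+1$.

The last layer is the \emph{interface} of $B$. When the constraints hold, its $c$th variable lists the shares $x_a\gamma_c$ for all $a$. A bundle of level $L$ is a single variable and is its own interface. Bundles of levels $0$ and $L$ have no encoder.

\begin{definition}
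Start with two bundles of level $0$ with $V_B=\FF$, and the coupling $x_a=x'_a$ between them. Given the bundles and couplings of level $\ell<L$, attach one encoder to each bundle (unless $\ell=0$) and split everything. This gives the bundles and couplings of level $\ell+1$.

The \emph{children} of a bundle are the pieces of the bundle and of its layers. The \emph{closure} $\overline B$ of a bundle $B$ consists of the variables of $B$, together with the variables and constraints of the encoders of $B$ and all its descendants.
\end{definition}

For each $\ell$, the closures of the bundles of level $\ell$ partition the variables. Each closure of level $\ell+1$ lies in one of level $\ell$. Every assignment to $B$ extends uniquely, and linearly, to a solution of $\overline B$. So the whole system has exactly $t^{m_0}$ solutions. The dimension of the alphabet of a layer is at most that of its bundle times $m_\ell k/\binom{k+1}2<4$. Hence
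\begin{equation}\label{eq:alphabet}
|A_i|\leq t^{4^{L-1}}\quad\text{for every variable }i.
\end{equation}

A collection of values of variables \emph{violates} $B$ if no solution of $\overline B$ agrees with all of them. The next lemma says that every inconsistency with half of an interface is visible on a pair of values.

\begin{lemma}\label{lm:checks}
Let $B$ be a bundle of level $\ell\geq1$. Let $J$ contain at least half of its indices, and for $c\in J$ let $y_c$ be a value of the $c$th interface variable. Suppose that no pair of these values violates $B$.
\begin{enumerate}
\item Exactly one solution $s^B$ of $\overline B$ agrees with all the $y_c$.
\item Let $\xi$ be a value of a variable $i$ of $\overline B$. If no pair $\xi,y_c$ violates $B$, then $s^B_i=\xi$.
\item Let $B'$, $J'$ and $y'_{c'}$ satisfy the same hypotheses, and let $e$ be a coupling between $B$ and $B'$. Suppose that each pair $y_c,y'_{c'}$ is taken by solutions of $\overline B$ and $\overline{B'}$ that satisfy $e$. Then $s^B$ and $s^{B'}$ satisfy $e$.
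\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell=L$ there is nothing to prove, so let $\ell<L$. View an assignment to $B$ as one symmetric matrix $x$ with entries in $X=V_B^{m_\ell}\otimes U_{\ell+1}$. The $c$th interface variable then takes the value $x\gamma_c$. Part (1) follows from Lemma~\ref{lm:blom}. From now on let $x$ be the matrix of $s^B$.

(2) The value of a variable in any layer, including $B^0$, is equivalent to a list of whole shares. The deeper encoders only apply linear maps to the factor $U_{\ell+1}$ of such values. So there are linear maps $\psi_j$ on $X$, applied entrywise, and indices $c_j$ with the following property: in the solution with matrix $\tilde x$, the value of $i$ determines and is determined by the vectors $\psi_j(\tilde x)\gamma_{c_j}$.

For each $c\in J$, take a solution with matrix $x^c$ that agrees with $\xi$ and $y_c$. The vector $\zeta_j=\psi_j(x^c-x)\gamma_{c_j}$ does not depend on $c$. Since $(x^c-x)\gamma_c=0$, symmetry gives
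\[
\gamma_c^T\zeta_j=\gamma_{c_j}^T\,\psi_j(x^c-x)\,\gamma_c=0\qquad\text{for all }c\in J.
\]
These $\gamma_c$ span $\FF^k$, so every $\zeta_j$ is zero. Thus $s^B_i=\xi$.

(3) For a constraint of $e$, the difference of its two sides at $(s^B,s^{B'})$ is a symmetric matrix $Z=(\phi_a\otimes\id)x_a-(\phi'_a\otimes\id)x'_{a+\delta}$. The quantity $\gamma_{c'}^TZ\gamma_c$ can be computed from $y_c$ and $y'_{c'}$ alone, using symmetry for the second term. By hypothesis it vanishes for all $c\in J$ and $c'\in J'$. Hence $Z=0$.
\end{proof}

\subsection{The tree}
Let $e$ be a coupling of level $\ell<L$. Its \emph{successors} are the couplings of level $\ell+1$ obtained by splitting $e$ and by splitting the encoders of its two bundles. There are at least $2$ and at most $2^g(1+4s_\ell)\leq b$ of them.

Make the coupling of level $0$ the root. Whenever a node is labeled by a coupling of level less than $L$, attach below it a binary tree whose leaves are labeled by its successors. The same coupling may label several nodes. The final leaves are couplings of level $L$, that is, single constraints.

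Every non-root node $\mu$ is a non-root node of exactly one of the attached binary trees. There it lies at or above a set $E(\mu)$ of couplings of some level $\ell\geq1$, which we call the \emph{level} of $\mu$. Let $\cB(\mu)$ be the set of bundles joined by these couplings. By downward induction on $\ell$, the variables of $\mu$ are those of the closures $\overline B$, $B\in\cB(\mu)$. Its constraints are those of these closures and of $E(\mu)$. Likewise, the root has all the constraints.

For siblings $\mu,\mu'$ of level $\ell$, taken in a fixed order, let
\[
P_\mu=\cB(\mu)\times\cB(\mu')\times\FF_2^{s_\ell}.
\]
The switch $(B,B',c)$ names the $c$th interface variable of $B$ for $\mu$, and that of $B'$ for $\mu'$. A set $J$ wins for $\mu$ if for every $B$ there is a $B'$ such that $J$ contains at least half of the switches $(B,B',\cdot)$. A set $J$ wins for $\mu'$ if there is a $B$ such that, for every $B'$, $J$ contains more than half of the switches $(B,B',\cdot)$. These conditions are complementary as required. For either sibling,
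\begin{equation}\label{eq:half}
\text{a winning set names at least half of the interface of each of its bundles.}
\end{equation}
So (P) follows from Lemma~\ref{lm:checks}(1), and we have a constraint tree.

\begin{lemma}\label{lm:dimension}
The dimension $D$ of this tree does not depend on $\FF$, and $4\leq D\leq4Lb^{L+1}$.
\end{lemma}
\begin{proof}
The shape of the tree and its switches can be chosen independently of $\FF$. There are at most $b^{\ell-1}$ attached binary trees of level $\ell$. In each, every pair of couplings is separated at exactly one pair of siblings. So each has at most $4\binom b2m_\ell\leq2b^2m_\ell$ switches. Since $m_\ell\leq b^{L-\ell}$, there are at most $2Lb^{L+1}$ switches in all. There are at most $b^L$ leaves, and so at most $2b^L$ variables. Level $0$ already has $2m_0\geq4$ variables.
\end{proof}

\subsection{The refinement}
Say that a vertex $u$ of a refinement violates $B$ if the values it carries do. By \eqref{eq:agree}, $u$ then kills every node $\mu$ with $B\in\cB(\mu)$. A cap for $\mu$ contained in $u$ is \emph{live} in $u$ if $u$ does not kill $\mu$. We will subdivide two kinds of edges $uu'$.
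\begin{itemize}
\item A \emph{conflict for a node} $\mu$: both $u$ and $u'$ contain live caps for $\mu$, and no solution of $\mu$ agrees with the values of both caps.
\item A \emph{conflict for a bundle} $B$: neither $u$ nor $u'$ violates $B$; the vertex $u'$ contains a live cap for a node $\mu$ with $B\in\cB(\mu)$, carrying a value $y$ of an interface variable of $B$; and $u$ carries a value $\xi$ such that the pair $\xi,y$ violates $B$.
\end{itemize}
No conflict contains a hole.

\begin{lemma}\label{lm:refine}
There is a refinement without conflicts in which every vertex has weight at most $4^L$.
\end{lemma}
\begin{proof}
We proceed in stages $\ell=L,L-1,\dots,1$. In stage $\ell$, first go through the nodes of level $\ell$ and subdivide their conflicts one by one. Then do the same for the bundles of level $\ell$.

The midpoint of a conflict for $\mu$ kills $\mu$, and the midpoint of a conflict for $B$ violates $B$. So it lies in no conflict for the same node or bundle. Since all new edges contain the midpoint, each of these rounds ends.

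Once the conflicts for a node or bundle are gone, they do not return. Indeed, suppose that the midpoint $x$ of an edge forms a conflict with a vertex $u$. The offending tile of $x$ is contained in an end $x'$ of that edge. We have $x'\neq u$, since otherwise $x$ would carry both offending values. Any node killed or bundle violated by $x'$ is also killed or violated by $x$. So $x'u$ was already a conflict for the same node or bundle. Hence the final refinement has no conflicts.

To bound the weights, we maintain two properties during stage $\ell$.
\begin{enumerate}
\item[(i)] Each vertex contains at most one live cap.
\item[(ii)] The variables whose values a vertex carries lie in at most two closures of level $\ell$. They lie in only one if the vertex contains a live cap.
\end{enumerate}
Both hold for tiles, and both survive the passage from $\ell+1$ to $\ell$. In a conflict for a node, each end meets one closure, and the midpoint has no live cap. In a conflict $uu'$ for $B$, all variables of $u'$ lie in $\overline B$, and so does the variable of $\xi$. Thus the midpoint meets the same closures as $u$. The live cap of $u'$ is no longer live in it. So (i) and (ii) are preserved.

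Call a vertex \emph{old} if it exists at the start of stage $\ell$, and let $w$ be the largest weight of an old vertex. Both ends of a conflict for a node have live caps, so they are old. Its midpoint has weight at most $2w$. In a conflict $uu'$ for $B$, the vertex $u'$ is old as well. It is not the midpoint of a conflict for a node, because it has a live cap. It is not the midpoint of a conflict for a bundle of level $\ell$, because it meets only $\overline B$ and does not violate $B$.

Passing from $u$ to the midpoint of $uu'$ therefore adds at most $w$ to the weight. It also increases the number of violated bundles of level $\ell$, which is at most two by (ii). So all weights at the end of the stage are at most $2w+2w=4w$.
\end{proof}

\begin{lemma}\label{lm:consistent}
A refinement without conflicts is consistent.
\end{lemma}
\begin{proof}
Let $\sigma$ be a face, $\mu\in\cN(\sigma)$ and $B\in\cB(\mu)$. No vertex of $\sigma$ kills $\mu$. So none violates $B$, and all caps for $\mu$ in $\sigma$ are live. By \eqref{eq:half}, these caps give values $y_c$ for at least half of the interface of $B$.

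Let $\xi$ be any value carried in $\sigma$. No pair $\xi,y_c$ violates $B$. If the two values are carried by one vertex, this holds because that vertex does not violate $B$. Otherwise it holds because there is no conflict for $B$. By parts (1) and (2) of Lemma~\ref{lm:checks}, exactly one solution $s^B$ of $\overline B$ agrees with all values carried in $\sigma$.

In the same way, by \eqref{eq:agree} and the absence of conflicts for $\mu$, the values of any two caps for $\mu$ in $\sigma$ are taken by a solution of $\mu$. By Lemma~\ref{lm:checks}(3), the $s^B$ satisfy all couplings in $E(\mu)$. Their closures are disjoint, so together they form a solution $s^\mu$ of $\mu$.

Finally, let $B$ and $B_1$ be bundles of two nodes in $\cN(\sigma)$ whose closures share a variable. The closures are nested, say $\overline{B_1}\subseteq\overline B$. The restriction of $s^B$ is a solution of $\overline{B_1}$ that agrees with all values carried in $\sigma$. By uniqueness it equals $s^{B_1}$. So the $s^\mu$ agree with each other.
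\end{proof}

Combining these lemmas with Section~3 gives the spheres we need.

\begin{theorem}\label{thm:family}
For all $g,L\geq1$ there is an integer $D$ with $4\leq D\leq4Lb^{L+1}$ and the following property. For every finite field $\FF$ with $|\FF|\geq2^{gL}$, there is a flag homology $D$-sphere with an independent set of size $t^{2^{gL}}$ and only $O(t^{16^L})$ other vertices. Here $t=|\FF|^{\dim U_0}$, and $\dim U_0$ depends only on $g$ and $L$.
\end{theorem}
\begin{proof}
The root has $t^{m_0}=t^{2^{gL}}$ solutions. By \eqref{eq:alphabet}, there are $O(t^{4^L})$ tiles other than holes. In the refinement of Lemma~\ref{lm:refine}, each vertex other than a hole is determined by a binary tree with at most $4^L$ leaves labeled by such tiles. So there are $O(t^{16^L})$ of these vertices. Apply Lemmas~\ref{lm:dimension} and~\ref{lm:consistent} and Proposition~\ref{prop:sphere}.
\end{proof}

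\section{The bounds on $\alpha(d,n)$}
Theorem~\ref{thm:family} gives only a sparse set of vertex numbers. To reach every large $n$, we use the standard operation of gluing along vertex links.

\begin{lemma}\label{lm:glue}
Let $\Delta_1,\Delta_2$ be flag homology $D$-spheres, $D\geq2$. There is a flag homology $D$-sphere $\Delta$ with
\[
f_0(\Delta)=f_0(\Delta_1)+f_0(\Delta_2)-2
\qquad\text{and}\qquad
\alpha(\Delta)\geq\alpha(\Delta_1)+\alpha(\Delta_2)-2.
\]
\end{lemma}
\begin{proof}
In each sphere choose a facet $\{v_0,\dots,v_D\}$ and put $x_0=v_0$. For $j=1,\dots,D$, subdivide the edge $x_{j-1}v_j$ and call its midpoint $x_j$. The link of $x_D$ is the join of the pairs $\{x_{j-1},v_j\}$, a copy of $O_D$. Delete $x_D$ from both spheres and identify the two links.

The links are induced subcomplexes, so the result is flag. The link of a face of the common $O_D$ is a union of two acyclic complexes that meet in a sphere of one dimension less. The other links are unchanged. So the result is a homology $D$-sphere. It has $f_0(\Delta_1)+f_0(\Delta_2)+2D-2-2D$ vertices. An independent set of $\Delta_i$ has at most one vertex in the chosen facet, and the remaining vertices of the two sets are independent in $\Delta$.
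\end{proof}

\begin{theorem}\label{thm:explicit}
Let $g,L\geq1$ and $d\geq4L(5gL2^g)^{L+1}+3$. Then
\[
\alpha(d,n)\geq n-O(n^\rho),\qquad\text{where }\rho=16^L/2^{gL}.
\]
\end{theorem}
\begin{proof}
We may assume that $\rho<1$. Apply Theorem~\ref{thm:family} to the fields of order $2^j$. For all large $j$ we get a flag homology $D$-sphere with $n_j=(1+o(1))2^{aj}$ vertices and an independent set missing $O(n_j^\rho)$ of them. Here $a=2^{gL}\dim U_0$ is a constant.

Let $r=d-D-1\geq2$. The ratios $n_{j+1}/n_j$ tend to $2^a$. So for large $n$ the greedy algorithm gives
\[
n-2r-2=\sum_jc_j(n_j-2)+c
\]
with bounded nonnegative integers $c_j$ and $c$. Glue $c_j$ copies of the $j$th sphere, for all $j$, by Lemma~\ref{lm:glue}. Under this gluing $f_0-2$ is additive and $f_0-\alpha$ is subadditive. Then subdivide $c$ edges. The resulting flag homology $D$-sphere has $n-2r$ vertices, and an independent set misses only
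\[
O\Bigl(\sum_{n_j\leq n}n_j^\rho\Bigr)=O(n^\rho)
\]
of them. By Lemma~\ref{lm:suspend}, its join with $O_r$ is a flag $(d-1)$-sphere with $n$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement is trivial when $e(d)\leq1$, so by enlarging $C$ we may assume that $d$ is large. In this proof the implied constants are absolute. Put $L=\lceil\sqrt{\log d/\log\log d}\,\rceil$. The hypothesis of Theorem~\ref{thm:explicit} holds with $g=1$. Let $g$ be the largest integer for which it holds. Then $gL=O(\log d)$, and by maximality
\[
d<4L\bigl(5(g+1)L2^{g+1}\bigr)^{L+1}+3\leq2^{gL}\cdot2^g\cdot\bigl(O(\log d)\bigr)^{L+2}.
\]
Therefore
\[
\log\frac{2^{gL}}{16^L}\geq\log d-O\Bigl(\frac{\log d}L+L\log\log d\Bigr)=\log d-O\bigl(\sqrt{\log d\,\log\log d}\,\bigr),
\]
and Theorem~\ref{thm:explicit} gives the result.
\end{proof}

\section{Concluding remarks}
By \eqref{eq:known} and Theorem~\ref{thm:main}, the two limits in Corollary~\ref{cor:main} lie between
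\[
\frac1{\lfloor d/2\rfloor}\qquad\text{and}\qquad\frac{\exp\bigl(O(\sqrt{\log d\,\log\log d}\,)\bigr)}d.
\]
The remaining factor has two sources. Each of the $L$ levels loses a logarithmic factor in the encoder and constant factors in the alphabets and weights. In addition, comparing all pairs of successors of a coupling costs a factor of about $2^g$. Neither loss appears to be forced by flagness.

\begin{conjecture}
There is an absolute constant $C$ such that $\alpha(d,n)\geq n-O(n^{C/d})$ for every fixed $d\geq4$.
\end{conjecture}

Our results are asymptotic in $d$. Theorem~\ref{thm:explicit} improves on the bound $4\sqrt n+O(1)$ only when $d$ is very large, and it says nothing about $d=6$, the case singled out in \cite{DFLWZ}. We have also shown only that our complexes are homeomorphic to spheres. We have not proved that they are PL spheres, and we do not know whether flag simplicial polytopes can reach the same bound.

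{\small
\begin{thebibliography}{99}
\bibitem{AS} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM} 45 (1998), 70--122.

\bibitem{Blom} R.~Blom. An optimal class of symmetric key generation systems. In \emph{Advances in Cryptology (EUROCRYPT 84)}, Lecture Notes in Comput. Sci. 209, Springer, 1985, 335--338.

\bibitem{CN} M.~Chudnovsky and E.~Nevo. Stable sets in flag spheres. arXiv:2110.14394.

\bibitem{Davis} M.~W. Davis. \emph{The Geometry and Topology of Coxeter Groups}. Princeton University Press, 2008.

\bibitem{DFLWZ} J.~A. De~Loera, E.~X. Fang, J.~Lu, T.~Wei, and H.~Zheng. Sharp bounds on the independence number of simplicial spheres. arXiv:2608.05568, 2026.

\bibitem{Edwards} R.~D. Edwards. The topology of manifolds and cell-like maps. In \emph{Proceedings of the International Congress of Mathematicians (Helsinki, 1978)}, 1980, 111--127.

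\bibitem{LN} F.~H. Lutz and E.~Nevo. Stellar theory for flag complexes. \emph{Math. Scand.} 118 (2016), 70--82.

\bibitem{Newman} M.~H.~A. Newman. The engulfing theorem for topological manifolds. \emph{Ann. of Math.} 84 (1966), 555--571.

\bibitem{RSK} K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar. Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction. \emph{IEEE Trans. Inform. Theory} 57 (2011), 5227--5239.

\bibitem{Shah} V.~Shah. Large independent sets in flag spheres. arXiv:2606.16109, 2026.

\bibitem{Spanier} E.~H. Spanier. \emph{Algebraic Topology}. McGraw-Hill, 1966.

\bibitem{Wilder} R.~L. Wilder. Monotone mappings of manifolds. \emph{Pacific J. Math.} 7 (1957), 1519--1528.
\end{thebibliography}
}
\end{document}
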